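\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
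\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Separatedness of K-moduli via basis type divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blum and Xu that two K-semistable limits of a family of log Fano pairs are S-equivalent, including its K-polystable and K-stable cases. The proof uses basis type divisors shared by the two families. A linear identity for their log discrepancies produces a common degeneration, and a single inequality shows that this degeneration is klt and K-semistable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Limits of Fano varieties}
A family of Fano varieties over a punctured curve usually has many klt Fano limits. To obtain a separated moduli space, one needs a stability condition that makes the limit essentially unique. K-stability is such a condition. This was shown analytically for smoothable Fano varieties in \cite{LWX19,SSY16}, and algebraically for all log Fano pairs by Blum and Xu. The purpose of this paper is to give a simpler proof of their theorem.

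\begin{thm}[{\cite[Theorem 1.1]{BX19}}]\label{t-main}
Let $0\in C$ be a smooth pointed curve. Suppose that $(X,\Delta)$ and $(X',\Delta')$ are $\Q$-Gorenstein families of log Fano pairs over $C$, and that $\phi$ is an isomorphism between their restrictions to $C\setminus 0$.
\begin{enumerate}
\item If both fibers over $0$ are K-semistable, they are S-equivalent.
\item If both fibers over $0$ are K-polystable, they are isomorphic.
\item If $(X_0,\Delta_0)$ is K-stable and the other fiber is K-semistable, then $\phi$ is the restriction of an isomorphism of pairs over $C$.
\end{enumerate}
\end{thm}

\subsection{Earlier proofs}
The two families induce filtrations on the section rings of their special fibers, with isomorphic associated graded rings. One has to show that this graded ring is finitely generated, and that its $\Proj$ is a K-semistable log Fano pair.

In \cite{BX19}, finite generation is proved using normalized volumes on cones and the ACC for log canonical thresholds, and a further argument matches the two boundaries. Alper, Blum, Halpern-Leistner and Xu \cite{ABHLX20} take finite generation from \cite{BX19} and place both degenerations in one family over the surface $xy=t$, as suggested by the notion of S-completeness \cite{AHLH23}. The most streamlined account we know is in Xu's book \cite[\S 8.2]{Xu25}, where finite generation is deduced from the theory of Ding invariants of general filtrations. In these treatments the common degeneration is controlled by two further results. It is klt by the theorem of Li and Xu on the behavior of the Futaki invariant under the Minimal Model Program \cite{LX14}, and it is K-semistable by a result of Li, Wang and Xu \cite[Lemma 3.1]{LWX21}.

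The proof below uses no normalized volumes, ACC, or Ding invariants, and it uses neither of the last two results. It rests on \cite{BCHM10}, which is applied to one birational model, on textbook facts about pairs, and on the basic properties of the $\delta$-invariant from \cite{BJ20}. The Futaki invariant appears only in part (3). Like \cite{BX19}, we start from the valuative definition of K-stability. Its equivalence with the original definition does depend on \cite{LX14}.

\subsection{Outline of the paper}
Section \ref{s-prelim} states the results that we quote. The proof then has two steps.

\medskip
\noindent{\bf Step 1} (Section \ref{s-family}). The anticanonical sections of degree $m$ on $X$ and on $X'$ are two lattices in one vector space. Diagonalizing them gives basis type divisors $D$ and $D'$ that agree on the generic fiber. We check that
\[
A_{X,\Delta+X_0+cD}(X'_0)+A_{X',\Delta'+X'_0+cD'}(X_0)=(1-c)b
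\]
for a constant $b$. By K-semistability, both terms are non-negative for $c=c_m$, where $c_m\to1$. So both are small, and finite generation follows from \cite{BCHM10}. We obtain a family $\cX$ over the surface $xy=t$, whose fiber $Z$ over the origin is a degeneration of both $X_0$ and $X'_0$.

\medskip
\noindent{\bf Step 2} (Section \ref{s-fiber}). Every $\Gm$-eigenbasis of sections on $Z$ arises from such a diagonalization. This leads to an inequality
\[
A(E)\ \ge\ \limsup_{m\to\infty}S_m(\cF_E)
\]
for each divisor $E$ over the total space $\cX$. Here $A$ is the log discrepancy with $\{xy=0\}$ added to the boundary, and $\cF_E$ is the filtration that $E$ induces on the section ring of $Z$. The inequality is proved before anything is known about the singularities of $Z$. It implies first that $Z$ is klt, and then that $Z$ is K-semistable.

\medskip
Several ingredients are borrowed. Shared basis type divisors were introduced in \cite[\S 3]{BX19} for the uniformly K-stable case, and they also appear in \cite{BLXZ25}, as does the restriction of a valuative filtration to a closed fiber. The identity in Step 1 is a finite level form of the relation $\beta+\beta'=0$ in \cite{BX19}. The algebra defining $\cX$ is that of \cite{ABHLX20}, and extracting $X'_0$ to prove finite generation follows \cite{BX19,Xu25}. Transferring log canonicity between birational models by means of a Calabi--Yau boundary is a standard device; see \cite{LWX21} and \cite[\S5]{ABB23}. Lemma \ref{l-eigen} is a finite level form of the degeneration to initial terms used in \cite{BJ20,Gol20}. To our knowledge, what is new is Step 2, together with the observation that shared basis type divisors suffice for the whole theorem (compare \cite[Remark 3.4]{BX19}).

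\section{Preliminaries on pairs and K-stability}\label{s-prelim}

\subsection{Conventions}
The ground field $k$ is algebraically closed of characteristic zero. Our terminology for pairs is that of \cite{KM98,Kol13}, and $A_{U,\Gamma}(E)$ denotes the log discrepancy of a prime divisor $E$ over a pair $(U,\Gamma)$. A \emph{log Fano pair} is a projective klt pair $(U,\Gamma)$ with $-K_U-\Gamma$ ample. A \emph{$\Q$-Gorenstein family of log Fano pairs} over a smooth curve $C$ is a pair $(X,\Delta)$, flat and proper over $C$, such that $\Supp\Delta$ contains no fiber, $-K_X-\Delta$ is relatively ample, and every fiber is a log Fano pair.

We will work over the local ring $\cO_{C,0}$. Results stated for varieties are applied there after spreading out to a small affine neighborhood of $0$.

\subsection{Singularities of pairs}
Let $U$ be a normal variety and write $K_U=\dv_U(\omega)$ for a rational top form $\omega$. If $K_U+\Gamma=\frac1q\dv_U(g)$ for a rational function $g$, then by definition
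\begin{equation}\label{e-cy}
A_{U,\Gamma}(E)=1+\ord_E(\omega)-\tfrac1q\ord_E(g).
\end{equation}
The right hand side does not depend on the birational model $U$.

We use the following standard facts.
\begin{enumerate}
\item[(P1)] Let $(U,\Gamma+V)$ be a pair, where $V\not\subset\Supp\Gamma$ is a normal Cartier prime divisor. It is plt near $V$ if and only if $(V,\Gamma|_V)$ is klt. If it is lc, so is $(V,\Gamma|_V)$ \cite[5.46, 5.50]{KM98}. As a consequence, the log canonical threshold is lower semicontinuous in a one-parameter family of divisors on a projective klt pair.
\item[(P2)] If $\eta$ is a codimension two point of an lc pair $(U,\Gamma)$, and every divisor with center $\eta$ has log discrepancy $>1$, then $U$ is regular at $\eta$ \cite[2.29]{Kol13}.
\item[(P3)] An lc pair has finitely many lc centers, and it is dlt if it is snc at the generic point of each. The lc centers of a dlt pair are normal, and adjunction to a minimal one gives a klt pair \cite[2.8, 4.16, 4.19]{Kol13}.
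\end{enumerate}

\begin{thm}[{\cite[1.4.3, 1.3.2]{BCHM10}}]\label{t-bchm}
Let $(U,\Gamma)$ be a klt pair, projective over a smooth affine curve $C$, with $-K_U-\Gamma$ ample. Let $W$ be an exceptional divisor over $U$ with $A_{U,\Gamma}(W)<1$. Then there is a projective birational morphism $Y\to U$, with $Y$ normal and $\Q$-factorial, whose only exceptional divisor is $W$. For any Weil divisors $L_1,\dots,L_j$ on $Y$, the $\cO(C)$-algebra $\bigoplus_{(m_i)\in\N^j}H^0(Y,\sum m_iL_i)$ is finitely generated.
\end{thm}

The second of the cited results applies because the crepant pullback of $(U,\Gamma)$ to $Y$ is klt with effective boundary and nef and big anti-log canonical divisor, so that $Y$ is of Fano type over $C$.

\subsection{Filtrations}
Let $(U,\Gamma)$ be a log Fano pair. Fix $r>0$ such that $-r(K_U+\Gamma)$ is a very ample Cartier divisor. Here and below, the degrees $m$ and $l$ are multiples of $r$. Put $B_m=H^0(U,-m(K_U+\Gamma))$ and $N_m=\dim B_m$.

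A \emph{filtration} $\cF$ consists of subspaces $B_m=\cF^0B_m\supseteq\cF^1B_m\supseteq\cdots$ such that $\cF^\la B_m\cdot\cF^\mu B_l\subseteq\cF^{\la+\mu}B_{m+l}$. It is \emph{linearly bounded} if there is a constant $M$ with $\cF^\la B_m=0$ for $\la>Mm$. Set
\begin{equation}\label{e-Sm}
S_m(\cF)=\frac1{mN_m}\sum_{\la\ge1}\dim\cF^\la B_m .
\end{equation}
The next result is an estimate on Okounkov bodies and involves no stability hypothesis.

\begin{thm}[{\cite[\S2, Corollary 2.10]{BJ20}, \cite[Theorem 3.33]{Xu25}}]\label{t-uniform}
For a linearly bounded filtration $\cF$, the limit $S(\cF)=\lim_mS_m(\cF)$ exists. For each $\e>0$ there is $m_0$ such that $S_m(\cF)\le(1+\e)S(\cF)$ for all $m\ge m_0$ and all linearly bounded $\cF$.
\end{thm}

\subsection{K-stability}\label{ss-kstab}
For a divisor $E$ over $U$, write $S(E)$ for the invariant of the filtration by order of vanishing along $E$. The divisor is \emph{dreamy} if this filtration is finitely generated. A \emph{special test configuration} of $(U,\Gamma)$ is a $\Gm$-equivariant $\Q$-Gorenstein family of log Fano pairs over $\bA^1$, identified equivariantly with $(U,\Gamma)\times\Gm$ over $\bA^1\setminus0$. We use the same definitions as \cite{BX19}, which are based on \cite{Fuj19,Li17,LWX21}.

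\begin{defn}\label{d-kstab}
The pair $(U,\Gamma)$ is \emph{K-semistable} if $A_{U,\Gamma}(E)\ge S(E)$ for every $E$. A K-semistable pair is \emph{K-stable} if the inequality is strict for every dreamy $E$. It is \emph{K-polystable} if every special test configuration with K-semistable central fiber is isomorphic to $(U,\Gamma)\times\bA^1$ as a family. Two K-semistable pairs are \emph{S-equivalent} if they have special test configurations whose central fibers are K-semistable and isomorphic.
\end{defn}

For part (3) of Theorem \ref{t-main} we need two properties of the Futaki invariant of a special test configuration. First, by its definition through weights, it depends only on the central fiber pair with its $\Gm$-action, and it changes sign when the action is inverted \cite{Don02}, \cite[\S3]{BHJ17}. Second, if the test configuration is non-trivial, it is a positive multiple of $A_{U,\Gamma}(E)-S(E)$ for some dreamy $E$ \cite[Theorem 5.1 and \S6]{Fuj19}.

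\subsection{Basis type divisors}
A basis $s_1,\dots,s_{N_m}$ of $B_m$ defines the \emph{$m$-basis type divisor} $\frac1{mN_m}\sum_i\{s_i=0\}$. Following \cite{FO18}, let $\delta_m(U,\Gamma)>0$ be the infimum of the log canonical thresholds of these divisors.

\begin{thm}[{\cite[Theorems A and C]{BJ20}; see \cite{Xu25} for pairs}]\label{t-delta}
The numbers $\delta_m(U,\Gamma)$ converge to $\inf_EA_{U,\Gamma}(E)/S(E)$. Thus $(U,\Gamma)$ is K-semistable if and only if $\lim_m\delta_m(U,\Gamma)\ge1$.
\end{thm}

\begin{lem}\label{l-eigen}
Suppose $\Gm$ acts on $(U,\Gamma)$ and on the line bundle $\cO_U(-m(K_U+\Gamma))$. If the divisor of every basis of $B_m$ consisting of eigenvectors has log canonical threshold $\ge c$, then $\delta_m(U,\Gamma)\ge c$.
\end{lem}

\begin{proof}
For $0\ne u\in B_m$, let $\init(u)$ be its nonzero component of lowest weight. For a subspace $V$, let $\init(V)$ be the span of the $\init(u)$ with $0\neq u\in V$. It is the associated graded space of $V$ for the filtration by weight, so $\dim\init(V)=\dim V$.

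Fix a divisor $E$ over $U$ and a basis $(s_i)$ with divisor $D$, ordered so that $\ord_E(s_i)$ is non-increasing. Let $V_i=\langle s_1,\dots,s_i\rangle$, and choose $u_i\in V_i$ with $\init(u_i)\notin\init(V_{i-1})$. Then $\ord_E(u_i)\ge\ord_E(s_i)$, and the $\init(u_i)$ form a basis of eigenvectors. Its divisor is the limit of the $\Gm$-translates of $\widetilde D=\frac1{mN_m}\sum\{u_i=0\}$. By semicontinuity $\lct(U,\Gamma;\widetilde D)\ge c$, and so $A_{U,\Gamma}(E)\ge c\ord_E(\widetilde D)\ge c\ord_E(D)$.
\end{proof}

\section{Constructing the common degeneration}\label{s-family}

From now on we are in the setting of Theorem \ref{t-main}, and both special fibers are K-semistable of dimension $n$. Whether $\phi$ extends is a local question at $0$, so we replace $C$ by the spectrum of $\cO=\cO_{C,0}$. Let $t\in\cO$ be a uniformizer.

Identify $K(X)$ with $K(X')$ by $\phi$. Fix a nonzero rational $(n+1)$-form $\omega$ of this field over $k$, and take $K_X=\dv_X(\omega)$ and $K_{X'}=\dv_{X'}(\omega)$. Choose $r$ so that $-r(K_X+\Delta)$ and $-r(K_{X'}+\Delta')$ are very ample Cartier divisors, and set
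\[
R_m=H^0(X,-m(K_X+\Delta)),\qquad R'_m=H^0(X',-m(K_{X'}+\Delta')).
\]
These are free $\cO$-submodules of $K(X)$ that span the same $K(C)$-vector space. Let $N_m$ be their rank. By Kawamata--Viehweg vanishing, $R_m/tR_m=H^0(X_0,-m(K_{X_0}+\Delta_0))$, and likewise for $X'$.

If $X_0$ and $X'_0$ define the same valuation, then $R_m=R'_m$ for all $m$. In that case $\phi$ extends and Theorem \ref{t-main} holds. \emph{We assume from now on that the two valuations differ.} Then $X'_0$ is an exceptional divisor over $X$.

\subsection{Shared basis type divisors}
Call a basis $(f_i)$ of $R_m$ \emph{adapted} if $(t^{p_i}f_i)$ is a basis of $R'_m$ for some integers $p_i$. Adapted bases exist by the theory of elementary divisors. Viewing $f_i$ as a section on $X$ and $t^{p_i}f_i$ as a section on $X'$, we obtain
\[
D=\frac1{mN_m}\sum_i\{f_i=0\}\ \text{ on }X,\qquad D'=\frac1{mN_m}\sum_i\{t^{p_i}f_i=0\}\ \text{ on }X'.
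\]
They restrict to $m$-basis type divisors on $X_0$ and $X'_0$. Put
\[
b=A_{X,\Delta+X_0}(X'_0)+A_{X',\Delta'+X'_0}(X_0).
\]
By Theorem \ref{t-delta}, we can fix rational numbers $c_m$ with
\[
0<c_m<\min\{1,\delta_m(X_0,\Delta_0),\delta_m(X'_0,\Delta'_0)\}\quad\text{and}\quad c_m\to1 .
\]
Set $\e_m=(1-c_m)b$, so that $\e_m\to0$.

\begin{lem}\label{l-small}
For every adapted basis of $R_m$, the pair $(X,\Delta+X_0+c_mD)$ is plt and
\[
A_{X,\Delta+X_0+c_mD}(X'_0)\le\e_m.
\]
\end{lem}

\begin{proof}
Let $g=\prod f_i$, $p=\sum p_i$ and $q=mN_m$. Then
\[
K_X+\Delta+X_0+D=\tfrac1q\dv_X(t^qg),\qquad K_{X'}+\Delta'+X'_0+D'=\tfrac1q\dv_{X'}(t^{q+p}g).
\]
By \eqref{e-cy}, $A_{X,\Delta+X_0+D}(E)-A_{X',\Delta'+X'_0+D'}(E)=\frac pq\ord_E(t)$ for every $E$. Taking $E=X'_0$ and $E=X_0$ gives $A_{X,\Delta+X_0+D}(X'_0)=p/q$ and $A_{X',\Delta'+X'_0+D'}(X_0)=-p/q$. It follows that
\[
A_{X,\Delta+X_0+cD}(X'_0)+A_{X',\Delta'+X'_0+cD'}(X_0)=(1-c)b,
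\]
since both sides are affine in $c$ and they agree at $c=0$ and $c=1$. For $c=c_m$ both pairs are plt by (P1), so both terms on the left are non-negative.
\end{proof}

\subsection{Finite generation}
Let $x$ be a variable and put $y=t/x$. As in \cite{ABHLX20}, consider $\cR=\bigoplus_{m\in r\N}\cR_m$, where
\[
\cR_m=R_m[x^{\pm1}]\cap R'_m[y^{\pm1}]=\bigoplus_{p\in\Z}\,(R_m\cap t^{-p}R'_m)\,x^p .
\]
We call an element of $\cR_m$ \emph{homogeneous} of weight $p$ if it lies in the $p$-th summand. In degree zero, $\cR_0=\cO[x,y]/(xy-t)$.

\begin{prop}\label{p-fg}
The $\cO$-algebra $\cR$ is finitely generated.
\end{prop}

\begin{proof}
Take an adapted basis of $R_l$ with $l\gg0$, and let $\Gamma=\Delta+c_l(X_0+D)$. Then $-K_X-\Gamma\sim_\Q-(1-c_l)(K_X+\Delta)$ is ample. By Lemma \ref{l-small}, the pair $(X,\Gamma)$ is klt and $A_{X,\Gamma}(X'_0)\le\e_l+(1-c_l)<1$. Let $Y\to X$ be given by Theorem \ref{t-bchm} for $W=X'_0$. Let $K_Y=\dv_Y(\omega)$, and let $\Delta_Y$ be the birational transform of $\Delta$. The prime divisors on $Y$ are exactly those that appear on $X$ or on $X'$. Hence
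\[
R_m\cap t^{-p}R'_m=H^0(Y,-m(K_Y+\Delta_Y)+pW).
\]
So $\cR$ is a quotient of the algebra in Theorem \ref{t-bchm} for the divisors $-r(K_Y+\Delta_Y)$, $W$ and $-W$.
\end{proof}

Set $B=\cR/(x,y)\cR$. It inherits the gradings by degree $m$ and by weight $p$.

\begin{lem}\label{l-bases}
The $\cR_0$-module $\cR_m$ is free. Its homogeneous bases are exactly the $(f_ix^{p_i})$, where $(f_i)$ is an adapted basis with exponents $p_i$. Any homogeneous lift of a homogeneous basis of $B_m$ is a basis of $\cR_m$.
\end{lem}

\begin{proof}
For an adapted basis, $R_m\cap t^{-p}R'_m=\bigoplus_i(\cO\cap t^{p_i-p}\cO)f_i$, and so $\cR_m=\bigoplus_i\cR_0\,f_ix^{p_i}$. Since $f_ix^{p_i}=t^{p_i}f_i\,y^{-p_i}$, this gives
\begin{equation}\label{e-charts}
\cR_m[x^{-1}]=R_m[x^{\pm1}],\qquad\cR_m[y^{-1}]=R'_m[y^{\pm1}].
\end{equation}
Conversely, if $(f_ix^{p_i})$ is any homogeneous basis, \eqref{e-charts} shows that $(f_i)$ and $(t^{p_i}f_i)$ are bases of $R_m$ and $R'_m$. For the last statement, express the lifts in a homogeneous basis. The determinant is a homogeneous element of $\cR_0$ outside $(x,y)$, hence a unit of $\cO$.
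\end{proof}

\subsection{The family over the surface}\label{ss-family}
Let $\cX=\Proj\cR$, formed with respect to the degree $m$. It is projective and flat over $\Spec\cR_0$, and the weight grading defines a $\Gm$-action on it. It is normal, because $\cR$ is an intersection of two normal domains. Its function field is $K(X)(x)$. By \eqref{e-charts},
\[
\{x\ne0\}=X\times\Gm,\qquad\{y\ne0\}=X'\times\Gm,
\]
with coordinates $x$ and $y$ respectively on the second factor. The complement of these two charts is the scheme
\[
Z=\{x=y=0\}=\Proj B .
\]
Since $\dim B_m=N_m$, we have $\dim Z=n$. As $Z$ is cut out by two equations, it has pure codimension two in $\cX$. In particular, an equality of divisors on $\cX$ can be checked on the two charts.

Let $\Delta_\cX$ be the closure of $\Delta\times\Gm$, which is also the closure of $\Delta'\times\Gm$. The Cartier divisors
\[
T=\{y=0\},\qquad T'=\{x=0\}
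\]
are prime: they are the closures of $X_0\times\Gm$ and $X'_0\times\Gm$. Take $K_\cX=\dv_\cX(\omega\wedge dx/x)$. Since $\omega\wedge dt=0$, we have $\omega\wedge dx/x=-\omega\wedge dy/y$. So $K_\cX$ restricts to $K_X\times\Gm$ and $K_{X'}\times\Gm$ on the charts.

After replacing $r$ by a multiple, we may assume that $\cR_r$ generates $\cR$ over $\cR_0$, and that $B_m=H^0(Z,\cO_Z(m))$ for all $m>0$. The ample line bundle $\cO_\cX(m)$ agrees with $\cO_\cX(-m(K_\cX+\Delta_\cX))$ away from $Z$, hence everywhere. Thus $-K_\cX-\Delta_\cX$ is $\Q$-Cartier and ample.

\section{Stability of the common degeneration}\label{s-fiber}

For a divisor $E$ over $\cX$, we abbreviate
\[
A(E)=A_{\cX,\Delta_\cX+T+T'}(E).
\]
The \emph{divisor of a homogeneous basis} $(s_i)$ of $\cR_m$ is $\cD=\frac1{mN_m}\sum\{s_i=0\}$. By Lemma \ref{l-bases}, it restricts to $D\times\Gm$ and $D'\times\Gm$ on the two charts, where $D$ and $D'$ come from an adapted basis.

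\subsection{The main inequality}

\begin{lem}\label{l-transfer}
If $\cD$ is the divisor of a homogeneous basis of $\cR_m$ and $E$ is a divisor over $\cX$, then
\[
c_m\ord_E(\cD)\le A(E)+\e_m\ord_E(x).
\]
\end{lem}

\begin{proof}
Let $H=\frac1l\{h=0\}$, where $l\ge2$ and $h\in R_l$ lifts a general section on $X_0$. Put $G=c_mD+(1-c_m)H$. The pair $(X_0,\Delta_0+G|_{X_0})$ is klt by Bertini's theorem, so $(X,\Delta+X_0+G)$ is plt by (P1). By Lemma \ref{l-small},
\[
e:=A_{X,\Delta+X_0+G}(X'_0)\le\e_m .
\]
Since $G\sim_\Q-K_X-\Delta$, we can write $K_X+\Delta+X_0+G=\frac1q\dv_X(g)$ with $g\in K(X)$. By \eqref{e-cy}, we then have $K_{X'}+\Delta'+(1-e)X'_0+G'=\frac1q\dv_{X'}(g)$, where $G'$ is the birational transform of $G$.

Now compare $\cX$ with the birational model $X\times\bA^1$, where $\bA^1$ has coordinate $x$. Use the form $\omega\wedge dx/x$ on both, and let $\cH$ be the closure of $H\times\Gm$ in $\cX$. Then
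\begin{align*}
K_{X\times\bA^1}+(\Delta+X_0+G)\times\bA^1+X\times0&=\tfrac1q\dv_{X\times\bA^1}(g),\\
K_\cX+\Delta_\cX+T+(1-e)T'+c_m\cD+(1-c_m)\cH&=\tfrac1q\dv_\cX(g).
\end{align*}
The second equality is checked on the two charts. It shows in particular that the effective divisor $\cH$ is $\Q$-Cartier.

The first pair is lc, being the product of an lc pair with $(\bA^1,0)$. The valuation $\ord_E$ is non-negative on $\cO[x]$, and $X\times\bA^1$ is proper over $\cO[x]$, so $E$ is also a divisor over $X\times\bA^1$. By \eqref{e-cy}, it has the same log discrepancy for the two pairs. Therefore
\[
0\le A(E)+e\ord_E(x)-c_m\ord_E(\cD)-(1-c_m)\ord_E(\cH),
\]
which implies the lemma.
\end{proof}

For a divisor $E$ over $\cX$, let $\cF_E^\la B_m$ be the span of the images of the homogeneous $s\in\cR_m$ with $\ord_E(s)\ge\la$. Here $s$ is viewed as a section of $\cO_\cX(m)$. These subspaces are graded by weight, and they are decreasing and multiplicative. Define $S_m(\cF_E)\in[0,\infty]$ by \eqref{e-Sm}.

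\begin{prop}\label{p-main}
For every divisor $E$ over $\cX$,
\begin{equation}\label{e-sup}
S_m(\cF_E)=\sup_\cD\,\ord_E(\cD),
\end{equation}
where $\cD$ runs over the divisors of homogeneous bases of $\cR_m$. Moreover,
\begin{equation}\label{e-main}
A(E)\ge\limsup_{m\to\infty}S_m(\cF_E).
\end{equation}
\end{prop}

\begin{proof}
A homogeneous basis $(s_i)$ maps to a basis of $B_m$, so
\[
\#\{i:\ord_E(s_i)\ge\la\}\le\dim\cF_E^\la B_m .
\]
The sum of the left side over $\la\ge1$ is $mN_m\ord_E(\cD)$. Conversely, given $\Lambda$, choose a homogeneous basis of $B_m$ that contains a basis of $\cF_E^\la B_m$ for each $\la\le\Lambda$. Lift it homogeneously, so that for $\la\le\Lambda$ the vectors in $\cF_E^\la B_m$ have lifts of order $\ge\la$. By Lemma \ref{l-bases} the lifts form a basis of $\cR_m$, and for this basis equality holds above for all $\la\le\Lambda$. This proves \eqref{e-sup}.

Lemma \ref{l-transfer} now gives $c_mS_m(\cF_E)\le A(E)+\e_m\ord_E(x)$. Letting $m\to\infty$ gives \eqref{e-main}.
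\end{proof}

\begin{cor}\label{c-alpha}
The pair $(\cX,\Delta_\cX+T+T')$ is lc. Moreover, there is $\kappa>0$ such that
\[
A(E)\ge\kappa\,\ord_E(s)/l
\]
for every $E$, every $l>0$, and every homogeneous $s\in\cR_l$ that is nonzero at some point of $Z$.
\end{cor}

\begin{proof}
The first statement holds because the right side of \eqref{e-main} is non-negative. Let $Z_i$ be the reduced irreducible components of $Z$, and let $h_i(m)$ be the dimension of the image of $B_m$ in $H^0(Z_i,\cO_{Z_i}(m))$. Since $\dim Z_i=n$, there is $\kappa>0$ with $h_i(m)\ge2\kappa N_{2m}$ for all $i$ and all $m\gg0$.

Choose $i$ with $s|_{Z_i}\ne0$, and put $\la=\ord_E(s)$. The space $\cF_E^{j\la}B_{2jl}$ contains $s^jB_{jl}$, which has dimension at least $h_i(jl)$. So for $j\gg0$,
\[
S_{2jl}(\cF_E)\ge\frac{j\la\,h_i(jl)}{2jl\,N_{2jl}}\ge\frac{\kappa\la}{l},
\]
and we conclude by \eqref{e-main}.
\end{proof}

\subsection{Singularities of the central fiber}

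\begin{prop}\label{p-klt}
The scheme $Z$ is a normal variety not contained in $\Supp\Delta_\cX$, and $(Z,\Delta_Z:=\Delta_\cX|_Z)$ is a log Fano pair. The morphisms
\[
x\colon(T,\Delta_\cX|_T)\to\bA^1\qquad\text{and}\qquad y\colon(T',\Delta_\cX|_{T'})\to\bA^1,
\]
the second with the inverse $\Gm$-action, are special test configurations of $(X_0,\Delta_0)$ and $(X'_0,\Delta'_0)$. Both have central fiber $(Z,\Delta_Z)$.
\end{prop}

\begin{proof}
We show that $(\cX,\Delta_\cX+T+T')$ is dlt, with lc centers $T$, $T'$ and $Z$.

Let $\eta$ be a generic point of $Z$. The pair is lc, so any divisor $E$ with center $\eta$ satisfies $A_{\cX,\Delta_\cX}(E)\ge\ord_E(x)+\ord_E(y)\ge2$. By (P2), $\cX$ is regular at $\eta$. Blowing up $\eta$ gives $\mult_\eta(\Delta_\cX+T+T')\le2$. Hence $\eta\notin\Supp\Delta_\cX$, and $T$ and $T'$ are regular at $\eta$. They are transverse there, since otherwise a second blowup would give a divisor of log discrepancy $-1$. So the pair is snc at $\eta$, the scheme $Z$ is generically reduced, and each component of $Z$ is an lc center.

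Suppose that an lc center $V$ is a proper subset of $Z$. It is $\Gm$-invariant, because $\Gm$ is connected and there are finitely many lc centers. Its ideal is therefore generated by homogeneous elements, and some homogeneous $s\in\cR_l$ with $l>0$ vanishes on $V$ but not on all of $Z$. By Corollary \ref{c-alpha}, $A(E)>0$ for every $E$ with center $V$, a contradiction. Thus $Z$ is irreducible and is a minimal lc center. On the two charts the pair is plt, so the only other lc centers are $T$ and $T'$.

By (P3), the pair is dlt, and $T$, $T'$ and $Z_{\rm red}$ are normal. Since $Z$ is a generically reduced Cartier divisor on the normal variety $T$, it is reduced. Each inclusion in $Z\subset T\subset\cX$ and $Z\subset T'\subset\cX$ is that of a Cartier divisor, so $T$, $T'$ and $\cX$ are regular at the codimension one points of $Z$. Hence adjunction through either $T$ or $T'$ gives the same boundary $\Delta_Z=\Delta_\cX|_Z$, and $(Z,\Delta_Z)$ is klt by (P3).

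As $T$ and $T'$ are principal, the anti-log canonical divisors of the pairs on $T$, $T'$ and $Z$ are restrictions of $-K_\cX-\Delta_\cX$, and so they are ample. Finally, $T$ and $T'$ are flat and projective over $\bA^1$ by base change. Away from the origin they are $(X_0,\Delta_0)\times\Gm$ and $(X'_0,\Delta'_0)\times\Gm$.
\end{proof}

\subsection{K-semistability of the central fiber}
Lemma \ref{l-transfer} cannot be restricted to $Z$ by adjunction, because of its error term $\e_m\ord_E(x)$. This term has disappeared in the limit \eqref{e-main}, and Theorem \ref{t-uniform} lets us return from the limit to a finite level without it.

\begin{prop}\label{p-kss}
The log Fano pair $(Z,\Delta_Z)$ is K-semistable.
\end{prop}

\begin{proof}
By Section \ref{ss-family} and adjunction, $B_m=H^0(Z,-m(K_Z+\Delta_Z))$. Let $E$ be any divisor over $\cX$. Since $Z$ is reduced, Corollary \ref{c-alpha} gives $\cF_E^\la B_m=0$ for $\la>mA(E)/\kappa$. So $\cF_E$ is a linearly bounded filtration.

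Fix $\e>0$ rational, and let $m\ge m_0$ be as in Theorem \ref{t-uniform} for $(Z,\Delta_Z)$. Take a basis of $B_m$ consisting of eigenvectors. By Lemma \ref{l-bases} it lifts to a homogeneous basis of $\cR_m$, with divisor $\cD$. By Proposition \ref{p-main}, every $E$ satisfies
\[
\ord_E(\cD)\le S_m(\cF_E)\le(1+\e)S(\cF_E)\le(1+\e)A(E).
\]
This says that $(\cX,\Delta_\cX+T+T'+\frac1{1+\e}\cD)$ is lc. Applying (P1) twice, we find that $(Z,\Delta_Z+\frac1{1+\e}\cD|_Z)$ is lc. Since $\cD|_Z$ is the divisor of the chosen basis, Lemma \ref{l-eigen} gives $\delta_m(Z,\Delta_Z)\ge\frac1{1+\e}$ for all $m\ge m_0$. As $\e$ is arbitrary, Theorem \ref{t-delta} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}
In all three parts both special fibers are K-semistable, so the preceding results apply.

Part (1) is the combination of Propositions \ref{p-klt} and \ref{p-kss}.

In part (2), the test configurations $T$ and $T'$ are products by Definition \ref{d-kstab}. Hence $(X_0,\Delta_0)\simeq(Z,\Delta_Z)\simeq(X'_0,\Delta'_0)$.

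For part (3), we use the two properties of the Futaki invariant in Section \ref{ss-kstab}. The test configurations $T$ and $T'$ induce inverse actions on $(Z,\Delta_Z)$, so $\Fut(T)=-\Fut(T')$. Since $(X'_0,\Delta'_0)$ is K-semistable, this gives $\Fut(T)\le0$. Since $(X_0,\Delta_0)$ is K-stable, $T$ must be trivial, and so $\Gm$ acts trivially on $Z$.

Let $(f_ix^{p_i})$ be a homogeneous basis of $\cR_r$. The ratio of its $i$-th and $j$-th members restricts to a nonzero rational function of weight $p_i-p_j$ on $Z$. Hence all $p_i$ are equal to one integer $p$. The bases $(f_i)$ of $R_r$ and $(t^pf_i)$ of $R'_r$ embed $X$ and $X'$ in $\mathbb{P}^{N_r-1}_\cO$, and the two embeddings agree on the generic fiber. So $X$ and $X'$ are the closure of the same subvariety, and $\phi$ extends to an isomorphism $X\simeq X'$. It carries $\Delta$ to $\Delta'$, because each is the closure of its restriction to the generic fiber. \qed

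\begin{thebibliography}{ABHLX20}

\bibitem[ABHLX20]{ABHLX20}
J.~Alper, H.~Blum, D.~Halpern-Leistner and C.~Xu, \emph{Reductivity of the automorphism group of K-polystable Fano varieties}, Invent. Math. \textbf{222} (2020), 995--1032.

\bibitem[AHLH23]{AHLH23}
J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023), 949--1038.

\bibitem[ABB+23]{ABB23}
K.~Ascher, D.~Bejleri, H.~Blum, K.~DeVleming, G.~Inchiostro, Y.~Liu and X.~Wang, \emph{Moduli of boundary polarized Calabi--Yau pairs}, arXiv:2307.06522.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BJ20]{BJ20}
H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

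\bibitem[BLXZ25]{BLXZ25}
H.~Blum, Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Relative stability theory and properness of K-moduli spaces}, arXiv:2510.06197.

\bibitem[BX19]{BX19}
H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019), 609--656.

\bibitem[BHJ17]{BHJ17}
S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem[Don02]{Don02}
S.~Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem[Fuj19]{Fuj19}
K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

\bibitem[FO18]{FO18}
K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

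\bibitem[Gol20]{Gol20}
A.~Golota, \emph{Delta-invariants for Fano varieties with large automorphism groups}, Internat. J. Math. \textbf{31} (2020); arXiv:1907.06261.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge University Press, 2013.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[Li17]{Li17}
C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem[LWX19]{LWX19}
C.~Li, X.~Wang and C.~Xu, \emph{On the proper moduli spaces of smoothable K\"ahler--Einstein Fano varieties}, Duke Math. J. \textbf{168} (2019), 1387--1459.

\bibitem[LWX21]{LWX21}
C.~Li, X.~Wang and C.~Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. \textbf{34} (2021), 1175--1214.

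\bibitem[LX14]{LX14}
C.~Li and C.~Xu, \emph{Special test configuration and K-stability of Fano varieties}, Ann. of Math. \textbf{180} (2014), 197--232.

\bibitem[SSY16]{SSY16}
C.~Spotti, S.~Sun and C.~Yao, \emph{Existence and deformations of K\"ahler--Einstein metrics on smoothable $\Q$-Fano varieties}, Duke Math. J. \textbf{165} (2016), 3043--3083.

\bibitem[Xu25]{Xu25}
C.~Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\end{thebibliography}

\end{document}
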